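\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Eul}{\mathcal{E}}
\newcommand{\edges}{\{v_j,v_k\}\in EG}

\begin{document}

\title{Counting Eulerian circuits in graphs with strong mixing properties by means of random orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short self-contained proof of Isaev's asymptotic formula for the number of Eulerian circuits in an $n$-vertex graph with even degrees and algebraic connectivity of order $n$. The relative error obtained is $O(\sqrt{\ln n/n})$, slightly smaller than the original $O(n^{-1/2+\varepsilon})$.
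\end{abstract}

\section{Introduction}

Consider a connected simple graph $G$ in which every degree is even. A closed walk that traverses each edge once is called an {\it Eulerian circuit}. We identify circuits that differ only by a cyclic shift, and write $EC(G)$ for the resulting number of circuits. A circuit and its reverse are counted separately.

Brightwell and Winkler \cite{BW} showed that computing $EC(G)$ is $\#P$-complete. A randomized approximation scheme for general graphs is given in the recent preprint \cite{CL}.

For complete graphs of odd order, McKay and Robinson \cite{MR} found that
\begin{equation}\label{complete}
EC(K_n)=2^{\frac{(n-1)^2}{2}}\pi^{-\frac{n-1}{2}}n^{\frac{n-2}{2}}
\left(\left(\frac{n-3}{2}\right)!\right)^n\left(1+O(n^{-1/2+\varepsilon})\right)
\end{equation}
for every $\varepsilon>0$. Isaev extended this to graphs with strong mixing properties, that is, with algebraic connectivity of order $n$. He first determined $EC(G)$ up to a constant factor \cite{I11}, and then with the precision of \eqref{complete} \cite{I12}.

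These proofs estimate an $n$-dimensional integral whose integrand contains a complex-weighted sum over spanning trees. In \cite{I12} the central part of the integral is evaluated by removing the non-Gaussian terms one at a time. The bound for the rest is taken from \cite{I11}, where it requires a series of lemmas on deleting vertices and spanning trees from $G$. The complex martingale method of Isaev and McKay \cite{IM} is a later general tool for the central part of such integrals.

The proof given here keeps the trees out of the integral. We orient the edges at random and write $EC(G)$ in terms of two quantities: the probability that the orientation is Eulerian, and the conditional mean of a determinant. They are estimated separately.
\begin{itemize}
\item The logarithm of the determinant is, up to $O(n^{-1})$, a constant plus a martingale with increments $O(n^{-2})$. It is so concentrated that conditioning on an event of probability $n^{-n}$ hardly affects it.
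\item The probability is the integral of a product of cosines. Wherever this product is not negligible, it is at most $e^{o(n)}$ times a Gaussian function. One Gaussian tail bound therefore disposes of everything outside the central region, and one variance bound suffices inside it.
\end{itemize}
Besides the BEST theorem and classical facts on counting trees, we quote only Azuma's inequality and the Gaussian Poincar\'e inequality.

The count of Eulerian orientations (Proposition \ref{prob}) is not new; only its proof is. It is due to McKay \cite{M} for $K_n$ and to Isaev and Isaeva \cite{II} for the present class, with sharper and more general versions in \cite{IIM,IMZ}. The cosine integral and the comparison of $|\cos u|$ with $e^{-u^2/2}$ come from this line of work. The splitting of a directed Laplacian into symmetric and skew-symmetric parts is used in \cite{BC} to compare numbers of trees. Martingale expansions of log-determinants go back to Girko, and concentration of log-determinants with a random skew-symmetric part appears in \cite{F}. Passing to a conditioned model by dividing by the probability of the condition is a standard device; see, for example, \cite{TVW}.

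The theorem is stated in Section 2. Section 3 contains the exact reduction and Section 4 the estimates, from which the theorem is deduced in Section 5. The estimates are proved in Sections 6--8.

\section{Main result}

Let $G$ be a simple graph with vertices $v_1,\ldots,v_n$, $n\geq 2$, of degrees $d_1,\ldots,d_n$. Let $EG$ be its edge set and put $m=|EG|$. The {\it Laplacian matrix} $Q$ is the symmetric matrix with quadratic form
\begin{equation}
\vec\xi^{\,T}Q\vec\xi=\sum_{\edges}\Delta_{jk}^2,\qquad \Delta_{jk}=\xi_j-\xi_k .
\end{equation}
Denote its eigenvalues by $0=\lambda_1\leq\lambda_2\leq\dots\leq\lambda_n$. The {\it algebraic connectivity} is $\lambda_2$. Following \cite{I12}, we say that $G$ is {\it $\gamma$-mixing} if $\lambda_2\geq\gamma n$. For $\gamma>0$ such a graph is connected. By Kirchhoff's theorem, every cofactor of $Q$ equals the number $t(G)$ of spanning trees of $G$.

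\begin{Theorem}\label{main}
Let $\gamma>0$ and let $G$ be a $\gamma$-mixing simple graph on $n$ vertices, all of even degree. Then
\begin{equation}\label{formula}
\begin{gathered}
EC(G)=(1+\delta(G))\,e^{K_{ec}}\,2^{m-\frac{n-1}{2}}\pi^{-\frac{n-1}{2}}\sqrt{t(G)}\,
\prod_{j=1}^n\left(\frac{d_j}{2}-1\right)!,\\
K_{ec}=-\frac14\sum_{\edges}\left(\frac1{d_j+1}-\frac1{d_k+1}\right)^2,
\end{gathered}
\end{equation}
where, for a constant $C$ depending only on $\gamma$,
\begin{equation}\label{error}
|\delta(G)|\leq C\sqrt{\frac{\ln n}{n}} .
\end{equation}
\end{Theorem}

The proof is in Section 5.

\begin{Remark}
By \eqref{error}, $|\delta(G)|\leq C(\gamma,\varepsilon)\,n^{-1/2+\varepsilon}$ for every $\varepsilon>0$, which is Theorem 2.1 of \cite{I12}. Taking $G=K_n$, with $\lambda_2=n$, $t(G)=n^{n-2}$ and $K_{ec}=0$, recovers \eqref{complete}.
\end{Remark}

\section{Reduction to a random orientation}

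An orientation of $G$ is {\it Eulerian} if the in-degree and the out-degree agree at every vertex. The following statement combines the BEST theorem \cite{AB} with Tutte's matrix-tree theorem \cite{T}.

\begin{Theorem}\label{BEST}
Let $D$ be an Eulerian orientation of a connected simple graph $G$. Define the matrix $L$ by $L_{jj}=d_j/2$, by $L_{jk}=-1$ if $D$ has an edge from $v_j$ to $v_k$, and by $L_{jk}=0$ otherwise. Let $t(D)$ be the $(1,1)$ cofactor of $L$; it counts the spanning trees of $D$ directed towards $v_1$. Then the number of Eulerian circuits that follow the directions of $D$ is
$t(D)\prod_{j}(d_j/2-1)!$.
\end{Theorem}

We encode an arbitrary orientation by a skew-symmetric matrix $S$. An edge from $v_j$ to $v_k$ gives $S_{jk}=-1$ and $S_{kj}=1$, and all other entries are zero. Write $\vec 1$ for the all-ones vector, and put $J=\vec1\,\vec1^{\,T}$ and $\hat Q=Q+J$. The orientation is Eulerian exactly when $S\vec1=0$, and in that case $2L=Q+S$.

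If a matrix $M$ has zero row and column sums, then all its cofactors are equal. Hence $\det(M+J)=\det M+\vec1^{\,T}\operatorname{adj}(M)\vec1$ is $n^2$ times their common value. Taking $M=Q$ and $M=2L$, we find that
\begin{equation}\label{dets}
\det\hat Q=n^2t(G),\qquad \det(\hat Q+S)=n^2\,2^{n-1}t(D).
\end{equation}

Now orient the edges independently and uniformly at random. Let $\Eul$ be the event that the orientation is Eulerian, and let
\begin{equation}
\rho=\frac{\det(\hat Q+S)}{\det\hat Q}.
\end{equation}
By \eqref{dets}, $t(D)=2^{1-n}t(G)\rho$ on $\Eul$. Each Eulerian circuit follows exactly one Eulerian orientation, so Theorem \ref{BEST} gives
\begin{equation}\label{exact}
EC(G)=\Pb(\Eul)\;\Ex(\rho\mid\Eul)\;2^{m-n+1}\,t(G)\prod_{j=1}^n\left(\frac{d_j}{2}-1\right)!.
\end{equation}

\section{Asymptotic estimates}

From now on $G$ satisfies the hypotheses of Theorem \ref{main}. Decreasing $\gamma$ if necessary, we assume that $\gamma\leq1$. The constants in $O(\cdot)$ depend only on $\gamma$, and $n$ is assumed to exceed some $n_0(\gamma)$. We write $\|\cdot\|$ for the Euclidean norm and the corresponding matrix norm. Put
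\begin{equation}
\begin{gathered}
a_j=\frac1{d_j+1},\qquad Z=\left(\frac2\pi\right)^{\frac{n-1}{2}}\frac1{\sqrt{t(G)}},\\
K_{eo}=-\frac14\sum_{\edges}(a_j+a_k)^2,\qquad K_{tr}=\sum_{\edges}a_ja_k .
\end{gathered}
\end{equation}

\begin{Lemma}\label{inverse}
We have $a_j\leq1/(\gamma n)$ for all $j$. If $S$ is any real skew-symmetric matrix with entries in $[-1,1]$, then $B=(\hat Q+S)^{-1}$ exists and
\begin{equation}
\|B\|\leq\frac1{\gamma n},\qquad B_{jj}=a_j+O(n^{-2}),\qquad B_{jk}=O(n^{-2})\quad(j\neq k).
\end{equation}
\end{Lemma}

In particular $K_{eo}=O(1)$. Also $t(G)\leq n^{n-2}$ by Cayley's formula, so
\begin{equation}\label{Zlower}
Z\geq n^{-n}.
\end{equation}

\begin{Proposition}\label{prob}
$\Pb(\Eul)=\left(1+O(n^{-1})\right)e^{K_{eo}}Z$.
\end{Proposition}

\begin{Proposition}\label{mean}
$\Ex(\rho\mid\Eul)=\bigl(1+O(\sqrt{\ln n/n})\bigr)e^{K_{tr}}$.
\end{Proposition}

These three statements are proved in Sections 6, 7 and 8, respectively.

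\section{Proof of Theorem \ref{main}}

Substitute Propositions \ref{prob} and \ref{mean} into \eqref{exact}. Since
\[
K_{eo}+K_{tr}=K_{ec},\qquad 2^{m-n+1}t(G)Z=2^{m-\frac{n-1}{2}}\pi^{-\frac{n-1}{2}}\sqrt{t(G)},
\]
we obtain \eqref{formula} and \eqref{error} for $n>n_0(\gamma)$. The finitely many remaining graphs are covered by increasing $C$. \qed

\section{Proof of Lemma \ref{inverse}}

The eigenvalues of $\hat Q$ are $n,\lambda_2,\ldots,\lambda_n$, and $S$ is skew-symmetric. Hence
\[
\vec\xi^{\,T}(\hat Q+S)\vec\xi=\vec\xi^{\,T}\hat Q\vec\xi\geq\gamma n\|\vec\xi\|^2\qquad(\vec\xi\in\mathbb R^n).
\]
Coordinate vectors give $d_j+1\geq\gamma n$. The Cauchy--Schwarz inequality gives $\|(\hat Q+S)\vec\xi\|\geq\gamma n\|\vec\xi\|$, so $B$ exists and $\|B\|\leq1/(\gamma n)$.

Write $\hat Q+S=A^{-1}+N$, where $A=\operatorname{diag}(a_1,\ldots,a_n)$ and $|N_{jk}|\leq2$. Then $B=A-ANB$ and $B=A-BNA$. Inserting the second identity into the first, we get
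\[
B-A=A(NBN-N)A .
\]
The rows and columns of $N$ have norm at most $2\sqrt n$, so the entries of $NBN$ are at most $4n\|B\|\leq4/\gamma$ in absolute value. Thus the entries of $B-A$ are at most $(4/\gamma+2)(\gamma n)^{-2}$ in absolute value. \qed

\section{Proof of Proposition \ref{prob}}

\subsection{The integral}

For a random orientation put $\vec y=S\vec1$. Then $\vec y^{\,T}\vec\xi=\sum_{\edges}S_{jk}\Delta_{jk}$, and so
\[
F(\vec\xi):=\prod_{\edges}\cos\Delta_{jk}=\Ex\,e^{i\vec y^{\,T}\vec\xi}.
\]
Let $\langle g\rangle$ denote the mean of a function $g$ over $[-\pi/2,\pi/2]^n$. Each $y_j$ is even, because $d_j$ is. Hence $F$ has period $\pi$ in each variable, and $\langle F\rangle=\Pb(\vec y=0)=\Pb(\Eul)$.

For $1\leq r\leq n$, let $H_r$ be the hyperplane $\xi_r=0$, and let $U_r=H_r\cap[-\pi/2,\pi/2]^n$. Suppose that $g$ is bounded, measurable, and depends only on the differences $\Delta_{jk}$. If $g$ also has period $\pi$ in each variable, then subtracting $\xi_r$ from all coordinates shows that
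\begin{equation}\label{pin}
\langle g\rangle=\pi^{1-n}\int_{U_r}g\,d\vec\xi .
\end{equation}
Let $\vec X$ be a centred Gaussian vector with covariance matrix $\hat Q^{-1}$. Whether or not $g$ is periodic,
\begin{equation}\label{gauss}
\pi^{1-n}\int_{H_r}g(\vec\xi)\,e^{-\frac12\vec\xi^{\,T}Q\vec\xi}\,d\vec\xi=Z\,\Ex\,g(\vec X).
\end{equation}
Indeed, by \eqref{dets} the density of $\vec X$ at $\vec\xi+u\vec1$, where $\vec\xi\in H_r$, is
\[
(2\pi)^{-n/2}\,n\sqrt{t(G)}\,\exp\Bigl(-\tfrac12\vec\xi^{\,T}Q\vec\xi-\tfrac12(nu+\xi_1+\dots+\xi_n)^2\Bigr).
\]
The change of variables has Jacobian $1$, and integration over $u$ gives the factor $\sqrt{2\pi}/n$.

Let $|u|_\pi$ be the distance from $u$ to $\pi\mathbb Z$, and define
\[
V_0=\{\vec\xi:\ |\Delta_{jk}|_\pi\leq1\text{ for all }j,k\},\qquad
\Omega=\{\vec\xi:\ |\Delta_{jk}|\leq1\text{ for all }j,k\}.
\]
On $V_0\cap U_r$ we have $|\xi_j|=|\Delta_{jr}|_\pi\leq1$. Thus $|\Delta_{jk}|\leq2<\pi-1$, which forces $|\Delta_{jk}|\leq1$. It follows that
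\begin{equation}\label{same}
V_0\cap U_r=\Omega\cap H_r .
\end{equation}
By Lemma \ref{inverse} with $S=0$, the variances $\sigma_{jk}^2=\Var(X_j-X_k)$, $j\neq k$, satisfy
\begin{equation}\label{sigma}
\sigma_{jk}^2=a_j+a_k+O(n^{-2}),\qquad \sigma_{jk}^2\leq\frac2{\gamma n}.
\end{equation}
The Gaussian tail bound, summed over all pairs, then gives
\begin{equation}\label{tail}
\Pb(\vec X\notin\Omega)\leq n^2e^{-\gamma n/4}.
\end{equation}
We shall also use the inequality
\begin{equation}\label{cos}
|\cos u|\leq e^{-u^2/2}\qquad\text{for }|u|\leq\frac\pi2+\frac1{10}.
\end{equation}
For $0\leq u<\pi/2$ it follows by integrating $\tan u\geq u$. For $\pi/2\leq u\leq\pi/2+1/10$ we have $|\cos u|\leq1/10<e^{-2}<e^{-u^2/2}$.

\subsection{Central region}

Put
\[
f(\vec\xi)=\frac1{12}\sum_{\edges}\Delta_{jk}^4,\qquad h(\vec\xi)=\sum_{\edges}\Delta_{jk}^6 .
\]
The fourth and sixth moments of $X_j-X_k$ are $3\sigma_{jk}^4$ and $15\sigma_{jk}^6$. So \eqref{sigma} yields
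\begin{equation}\label{moments}
\Ex f(\vec X)=-K_{eo}+O(n^{-1}),\qquad \Ex\,h(\vec X)=O(n^{-1}).
\end{equation}
On $\Omega$, Taylor's theorem gives $\ln F+\frac12\vec\xi^{\,T}Q\vec\xi=-f+O(h)$. The left side is non-positive by \eqref{cos}, and so is $-f$. As the exponential is $1$-Lipschitz on $(-\infty,0]$, we get $Fe^{\frac12\vec\xi^{\,T}Q\vec\xi}=e^{-f}+O(h)$ on $\Omega$. Therefore, by \eqref{pin}--\eqref{same}, \eqref{tail} and \eqref{moments},
\[
\langle F\,\mathbf 1_{V_0}\rangle=Z\left(\Ex\,e^{-f(\vec X)}+O(n^{-1})\right).
\]

The Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} states that $\Var p(\vec X)\leq\|W\|\,\Ex\|\nabla p(\vec X)\|^2$ for a polynomial $p$ and a Gaussian vector $\vec X$ with covariance matrix $W$. By the Cauchy--Schwarz inequality, $(\partial f/\partial\xi_j)^2\leq\frac n9\sum_k\Delta_{jk}^6$, the sum being over the neighbours $v_k$ of $v_j$. Hence $\|\nabla f\|^2\leq nh$, and
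\[
\Var f(\vec X)\leq\gamma^{-1}\Ex\,h(\vec X)=O(n^{-1}).
\]
Since $f\geq0$, second-order Taylor expansion about $\Ex f(\vec X)$ shows that $\Ex\,e^{-f(\vec X)}$ differs from $e^{-\Ex f(\vec X)}$ by at most $\frac12\Var f(\vec X)$. We conclude that
\begin{equation}\label{central}
\langle F\,\mathbf 1_{V_0}\rangle=Z\left(e^{K_{eo}}+O(n^{-1})\right).
\end{equation}

\subsection{Remaining region}

For $1\leq r\leq n$ let
\[
V_r=\Bigl\{\vec\xi:\ \sum_{j=1}^n\sin^2\Delta_{jr}\leq n^{1/3}\Bigr\}.
\]

Suppose first that $\vec\xi$ lies in none of $V_1,\ldots,V_n$. The condition $\lambda_2\geq\gamma n$ implies that
$\sum_{\edges}|z_j-z_k|^2\geq\gamma\sum_{j<k}|z_j-z_k|^2$
for all real vectors $\vec z$, and hence for all complex ones. For $z_j=e^{2i\xi_j}$ we have $|z_j-z_k|=2|\sin\Delta_{jk}|$, so
\[
\sum_{\edges}\sin^2\Delta_{jk}\geq\gamma\sum_{j<k}\sin^2\Delta_{jk}\geq\frac\gamma2\,n^{4/3}.
\]
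Since $\cos^2u=1-\sin^2u\leq e^{-\sin^2u}$, it follows that
\begin{equation}\label{far}
|F(\vec\xi)|\leq e^{-\gamma n^{4/3}/4}.
\end{equation}

Suppose next that $\vec\xi\in V_r\cap U_r$ with $r\geq1$. Then only $O(n^{1/3})$ coordinates satisfy $|\xi_j|>1/10$. As $G$ is simple, $O(n^{2/3})$ edges join two such vertices, and for them we use $|\cos\Delta_{jk}|\leq1\leq e^{\pi^2/2}e^{-\Delta_{jk}^2/2}$. Every other edge has $|\Delta_{jk}|\leq\pi/2+1/10$, so \eqref{cos} applies to it. Thus
\[
|F(\vec\xi)|\leq e^{O(n^{2/3})}\,e^{-\frac12\vec\xi^{\,T}Q\vec\xi}.
\]
By \eqref{pin}--\eqref{same}, this gives
\begin{equation}\label{near}
\langle|F|\,\mathbf 1_{V_r\setminus V_0}\rangle\leq e^{O(n^{2/3})}Z\,\Pb(\vec X\notin\Omega).
\end{equation}

We add \eqref{far} and the $n$ bounds \eqref{near}, and use \eqref{tail} and \eqref{Zlower}:
\[
\langle|F|\,(1-\mathbf 1_{V_0})\rangle\leq e^{-\gamma n^{4/3}/4}+n^3e^{O(n^{2/3})-\gamma n/4}Z=O(Z/n).
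\]
Together with \eqref{central} and $K_{eo}=O(1)$, this proves the proposition. \qed

\section{Proof of Proposition \ref{mean}}

We begin with the unconditioned random orientation. Number the edges from $1$ to $m$. Let $S^{(l)}$ be the matrix obtained from $S$ by keeping the entries of the first $l$ edges and setting the others to zero. Thus $S^{(0)}=0$ and $S^{(m)}=S$.

Let the $l$-th edge be $\{v_j,v_k\}$ with $j<k$. Put $s_l=S_{jk}$ and $B=(\hat Q+S^{(l-1)})^{-1}$. In terms of the coordinate vectors,
\[
S^{(l)}-S^{(l-1)}=s_l(\vec e_j\vec e_k^{\,T}-\vec e_k\vec e_j^{\,T}).
\]
This matrix has rank two, and the identity $\det(I+M_1M_2)=\det(I+M_2M_1)$ gives
\[
\begin{aligned}
\frac{\det(\hat Q+S^{(l)})}{\det(\hat Q+S^{(l-1)})}
&=\det\begin{pmatrix}1+s_lB_{kj}&s_lB_{kk}\\-s_lB_{jj}&1-s_lB_{jk}\end{pmatrix}\\
&=1+s_lb_l+B_{jj}B_{kk}-B_{jk}B_{kj},
\end{aligned}
\]
where $b_l=B_{kj}-B_{jk}$. By Lemma \ref{inverse}, $|b_l|\leq cn^{-2}$ for some $c=c(\gamma)>0$, and the ratio equals $\exp(s_lb_l+a_ja_k+O(n^{-3}))$. Multiplying over the $m\leq n^2/2$ edges, we find that for every orientation
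\begin{equation}\label{rho}
\rho=\exp\left(K_{tr}+Y+O(n^{-1})\right),\qquad Y=\sum_{l=1}^m s_lb_l,\qquad |Y|\leq c .
\end{equation}

The signs $s_l$ are independent and uniform, and $b_l$ is a function of $s_1,\ldots,s_{l-1}$. So the partial sums of $Y$ form a martingale. Azuma's inequality \cite{Az} states that a sum of $m$ martingale differences, each at most $\beta$ in absolute value, has absolute value at least $u$ with probability at most $2\exp(-u^2/(2m\beta^2))$. Taking $\beta=cn^{-2}$ and $u=c\sqrt{2\ln n/n}$, we get
\[
\Pb(|Y|\geq u)\leq2n^{-2n}.
\]
By Proposition \ref{prob} and \eqref{Zlower}, $1/\Pb(\Eul)=O(n^n)$. Hence
\begin{equation}\label{conc}
\Pb(|Y|\geq u\mid\Eul)=O(n^{-n}).
\end{equation}
Since $|Y|\leq c$ always, $\Ex(e^Y\mid\Eul)=1+O(u)$. The proposition now follows from \eqref{rho}. \qed

\begin{Remark}
Formulas \eqref{rho} and \eqref{conc} give more than the mean. All but a fraction $O(n^{-n})$ of the Eulerian orientations of $G$ carry the same number of Eulerian circuits, up to a factor $1+O(\sqrt{\ln n/n})$.
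\end{Remark}

\end{document}
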